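\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{propa}{Proposition}
\renewcommand{\thepropa}{\Alph{propa}}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[lem]{Notation}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pb}{\mathrm{pb}}
\newcommand{\DG}{\mathrm{DG}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Omin}{\mathcal{O}^{\mathrm{dom}}_{\mathrm{min}}}

\begin{document}
\title{A short proof of the braid equation for minimally dominant elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
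Malten introduced minimally dominant elements of twisted finite Coxeter groups, and showed that the first Deligne-Garside factor of a high power of their braid lift is as large as it can be. His proof passes through a gradient flow, a connectivity theorem for cyclic shifts and the complete normal form of these powers, each with its own induction over parabolic subgroups.

We prove his main theorem without these tools. Iterating the operator $(2+w)(2+w^{-1})$ moves an element $w$ of extremal length into good position, for all eigenspaces at once. The braid identities then come from comparing two paths in a lattice, and the converse from counting sign changes along orbits of roots. Three of the five parts of the original statement lack a hypothesis; we supply these and show that they cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

Geck-Pfeiffer \cite{GP93} and Geck-Michel \cite{GM97} found, case by case, that the minimal length elements of a conjugacy class in a finite Coxeter group are related by very restricted conjugations, and that some of them have remarkably simple powers in the braid monoid. He-Nie explained both facts by moving the dominant chamber towards the eigenspaces of the element \cite{HN12}. Malten extended their method \cite{Mal21a} to show that the elements behind the cross sections of He-Lusztig \cite{HL12} and Sevostyanov \cite{Sev11} satisfy a common equation in the braid monoid, from which he derived transverse slices \cite{Mal21b}.

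Since then, Duan has built slices out of braids in good position \cite{Dua23}, and Nie-Tan-Yu have obtained cross sections without using braids \cite{NTY24}; the latter still rely on He-Nie's theorem to bring an element into good position. We know of no second proof of the main theorem of \cite{Mal21a}. The aim of this paper is to give a short one, starting from textbook facts. We keep Malten's terminology:

\begin{notation}
Let $W=\Omega\ltimes\tilde W$ be a twisted finite Coxeter group, so $\tilde W$ is a finite Coxeter group and the \emph{twists} in $\Omega$ permute its simple reflections. After factoring out twists which act trivially, $W$ is a group of isometries of the reflection representation $V$. We write $\R\supset\R_+$ for the roots and the positive roots, $C$ for the open dominant chamber and $w_\circ$ for the longest element of $\tilde W$. The \emph{standard parabolic subgroups} of $W$ are the groups $\Omega'\ltimes\tilde W_J$, with $J$ a set of simple reflections preserved by $\Omega'\subseteq\Omega$; their rank is $|J|$.

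Throughout, $w$ is an element of $W$, of order $n$. We set $\R_w:=\{\beta\in\R_+:w\beta\notin\R_+\}$ and $\ell(w):=|\R_w|$, and let $\R^w$ be the set of roots fixed by $w$. A product is \emph{reduced} if the lengths of its factors add up.
\end{notation}

\begin{defn}
A root is \emph{stable} if its sign is constant along its $w$-orbit, and $\R^w_\st$ is the set of stable roots. The element $w$ is \emph{convex} if $\R^w_\st$ is a standard parabolic subsystem, and \emph{firmly convex} if in addition $\R^w_\st=\R^w$. For convex $w$ we let $w_\st$ be the longest element of that subsystem and put $\pb(w):=w_\circ w_\st$, so that $\R_{\pb(w)}=\R_+\setminus\R^w_\st$.
\end{defn}

\begin{defn}
Put $V^w_\theta:=\ker(w+w^{-1}-2\cos2\pi\theta)$. Then $V$ is the orthogonal sum of the \emph{eigenspaces} $V^w_\theta$ with \emph{angle} $\theta\in[0,\frac12]\cap\frac1n\mathbb Z$. We write $V_w:=(V^w_0)^\perp$ and call $w$ \emph{elliptic} if $V_w=V$. It is \emph{quasiregular at $\theta$} if it fixes every root orthogonal to $V^w_\theta$, and \emph{quasiregular} if this holds for some $\theta$.

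A point of a subspace $U$ is \emph{regular} if every root orthogonal to it is orthogonal to $U$. Let $E_1,\dots,E_m$ be nonzero $w$-stable subspaces with $E_i\subseteq V^w_{\theta_i}$, and put $F_i:=E_1+\dots+E_i$. They form a \emph{braiding sequence} if $\overline C$ contains a regular point of each $F_i$ (this is called \emph{good position}) and $w$ fixes every root orthogonal to $F_m$. The sequence is \emph{anisotropic} if all of its angles $\theta_i$ are positive.

Finally, $w$ is \emph{dominant} if $\overline C$ contains a regular point of $V_w$. Its orbit $\mathcal O$ under conjugation by $\tilde W$ contains dominant elements. The longest (resp.\ shortest) of those are called \emph{maximally} (resp.\ \emph{minimally}) \emph{dominant}, and $\ell(\Omin)$ denotes the length of the shortest.
\end{defn}

\begin{defn}
Two elements differ by a \emph{cyclic shift} if they can be written as $yx$ and $xy$ with $x,y\in W$ and both products reduced.
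\end{defn}

Our first result replaces the gradient flows and the connectivity results of \cite[\S1--\S3]{HN12} and \cite[\S2]{Mal21a}:

\begin{propa}\label{prop:A}
Suppose that $w$ has minimal or maximal length in $\mathcal O$. Then a sequence of cyclic shifts leads from $w$ to an element whose nonzero eigenspaces form a braiding sequence, when listed by increasing angle in the minimal case and by decreasing angle in the maximal case.

If instead $w$ is minimally or maximally dominant, the same holds with the angle $0$ left out, and with all elements along the way dominant.
\end{propa}

Marquis used the midpoint of $x$ and $w^{-1}x$ in the Davis complex to shift an element towards its minimal displacement set \cite[Lemma 3.3, Proposition 3.4]{Mar14}. We iterate a similar average in $V$, where it is linear and can be diagonalised, as in the classical study of midpoint polygons \cite{Sch50}.

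\begin{notation}
Let $\Br^+\subseteq\Br$ be the semidirect products of $\Omega$ with the braid monoid and the braid group of $\tilde W$, and let $b_w\in\Br^+$ be the canonical lift of $w$. Besides basic properties of root systems \cite[Chapter 1]{Hum90}, we will use only the embedding $\Br^+\subseteq\Br$ and the following facts \cite{BS72,Del72}:
\begin{itemize}
\item The product $xy$ is reduced if and only if $\R_y\subseteq\R_{xy}$, and then $\R_{xy}=\R_y\sqcup y^{-1}\R_x$ and $b_{xy}=b_xb_y$.
\item For each $b\in\Br^+$ there is a unique $\DG(b)\in\tilde W$, its \emph{first Deligne-Garside factor}, such that $b_u$ right-divides $b$ if and only if $\R_u\subseteq\R_{\DG(b)}$.
\item The braid $b_{w_\circ}^2$ is central.
\end{itemize}
A \emph{parabolic} subgroup of the braid group is a conjugate of some $\Br_J:=\langle b_s:s\in J\rangle$. A braid is \emph{pseudo-Anosov} if it has no finite orbit on the set of proper nontrivial parabolic subgroups.
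\end{notation}

For convex $w$ we put $\pi_w:=b_{\pb(w)^{-1}}b_{\pb(w)}$, and consider the equations
\begin{gather}
\DG(b_w^d)=\pb(w),\tag{$*$}\label{eq:star}\\
b_w^n=\pi_w.\tag{$**$}\label{eq:twist}
\end{gather}
Neither of them requires the normal form of $b_w^n$ computed in \cite[Theorem 5.3]{HN12} and \cite[\S4.4]{Mal21a}:

\begin{propa}\label{prop:B}
Suppose that $w$ has an anisotropic braiding sequence, with angles $\theta_1,\dots,\theta_m$. Then $w$ is firmly convex, and
\begin{enumerate}[\normalfont(i)]
\item $b_{\pb(w)}$ right-divides $b_w^d$ as soon as $d\theta_i\geq\frac12$ for all $i$,
\item if $m=1$ then $b_w^n=\pi_w^{n\theta_1}$.
\end{enumerate}
\end{propa}

The idea of rotating an eigenvector comes from \cite[Lemma 2.1]{HN12}, and reappears in \cite{NTY24}. We rotate one vector from each $E_i$, independently of each other, which removes the induction.

To pass from \eqref{eq:twist} back to eigenspaces, Malten invokes \cite[Lemma 8.4(iii)]{DM14}, which extends a result of Brou\'e-Michel on roots of the full twist \cite{BM97}. We will use the following criterion instead. The first half of its proof is the simplest case of the Sturm-Hurwitz argument on sign changes.

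\begin{propa}\label{prop:C}
Suppose that for every root $\beta\notin\R^w$, the sequence $\beta,w\beta,\dots,w^n\beta$ changes sign exactly twice. Then $w$ is quasiregular at $1/n$.
\end{propa}

Together they yield the main theorem of \cite{Mal21a}:

\begin{thm*}
Let $w$ be an element of order $n$ in a twisted finite Coxeter group $W$.
\begin{enumerate}[\normalfont(i)]
\item If $w$ admits an anisotropic braiding sequence, then \eqref{eq:star} holds for all $d\geq n/2$.
\item Suppose that a sequence of cyclic shifts between convex elements joins $w$ to an element satisfying \eqref{eq:star} for some $d$. Then $w$ satisfies \eqref{eq:star} for all $d>|\R_+\setminus\R^w_\st|-\ell(w)$. This applies to every maximally or minimally dominant element.
\item If $w$ is minimally dominant and quasiregular at $1/n$, then \eqref{eq:twist} holds. When $\tilde W$ is a Weyl group and $w\in\tilde W$, it suffices here that $w$ is minimally dominant and quasiregular.

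Conversely, if $w$ is firmly convex and satisfies \eqref{eq:twist}, then it is quasiregular at $1/n$ and $\ell(w)=\ell(\Omin)$.
\item Let $\tilde W$ be irreducible and suppose that $w\notin\Omega\setminus\{1\}$. If $w\neq1$ lies in a standard parabolic subgroup of lower rank, then it is not convex. If $w$ has minimal length in its conjugacy class, these conditions are equivalent:
\begin{enumerate}[\normalfont(a)]
\item $w$ is the identity or is elliptic,
\item $w$ is convex,
\item $w$ is firmly convex and \eqref{eq:star} holds for some (equivalently, all) $d>|\R_+|-\ell(w)$.
\end{enumerate}
\item Let $W$ have rank at least $2$. If $w$ has maximal or minimal length in its conjugacy class, or is maximally or minimally dominant, then $b_w$ is not pseudo-Anosov.
\end{enumerate}
\end{thm*}

\begin{rem}
This is stronger than the statement in \cite{Mal21a} in three places: there (i) requires $d\geq n$, (iii) is restricted to $\tilde W$, and (v) omits maximally dominant elements.

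On the other hand, parts (iii)--(v) are false as printed there. Part (iii) is stated without the words ``at $1/n$'' (which for Weyl groups make no difference) and without ``firmly convex''; part (iv) without ``standard'' (which its proof uses) and without excluding twists; and part (v) without the bound on the rank. Examples \ref{ex:dihedral}--\ref{ex:small} give counterexamples. Remark \ref{rem:sharp} shows that our version of (iii) covers every element for which the printed one is true.
\end{rem}

\section{Eigenspaces and signs of roots}

In this section we prove Propositions \ref{prop:C} and \ref{prop:A}. No braids are involved. We fix a point $c$ of $C$.

\subsection{Quasiregular elements}

Put $\zeta:=e^{2\pi i/n}$. The operator $\frac1n\sum_{k=0}^{n-1}\zeta^{pk}w^k$ projects $V\otimes\mathbb C$ onto the eigenspace for $\zeta^{-p}$, so a real vector $\beta$ satisfies
\begin{equation}\label{eq:fourier}
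\beta\perp V^w_{p/n}\qquad\text{if and only if}\qquad\sum_{k=0}^{n-1}\zeta^{pk}w^k\beta=0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:C}]
The roots orthogonal to $V^w_{1/n}$ form a $w$-stable root system $\Psi$. We have to show that $w$ fixes it pointwise.

Suppose that some $\beta\in\Psi$ is also orthogonal to $V^w_0$. It is then not fixed, so the points $\zeta^k$ with $w^k\beta$ positive are consecutive vertices of a regular $n$-gon. Choose a real affine function $L$ on $\mathbb C$ which is positive on these vertices and negative on the others. All terms of $\sum_kL(\zeta^k)(w^k\beta,c)$ are positive, yet the sum vanishes by \eqref{eq:fourier} for $p=0,1$. So there is no such root.

A regular point of $V^w_0$ therefore defines a $w$-stable positive system in $\Psi$, and $w$ permutes its simple roots. Suppose that one of them, $\alpha$, is not fixed. Its orbit has $n$ elements, as a shorter period would produce more than two sign changes. These are linearly independent, so $\sum_k\zeta^kw^k\alpha\neq0$, contradicting \eqref{eq:fourier}. Hence $w$ fixes the simple roots of $\Psi$.
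\end{proof}

\begin{lem}\label{lem:weyl}
If $\tilde W$ is a Weyl group and $w\in\tilde W$ is quasiregular, then it is quasiregular at $1/n$.
\end{lem}

\begin{proof}
Let $w$ be quasiregular at $p/e$, written in lowest terms with $e$ dividing $n$. No root is orthogonal to $V^w_{p/e}+V^w_0$, and $w^e$ fixes this subspace pointwise. Thus $w^e\in\tilde W$ fixes a chamber, so $e=n$ and $\zeta^p$ is a Galois conjugate of $\zeta$. After rescaling, the roots have rational coordinates in the basis of simple roots. By \eqref{eq:fourier}, the same roots are then orthogonal to $V^w_{p/n}$ and to $V^w_{1/n}$.
\end{proof}

\subsection{Averaging}

For $f,g\in W$, the length of $gf^{-1}$ is the number of root hyperplanes separating $f^{-1}C$ from $g^{-1}C$. Hence
\begin{equation}\label{eq:between}
(hg^{-1})(gf^{-1})\text{ is reduced}\quad\Longleftrightarrow\quad\text{no root changes sign twice along }f^{-1}C,\ g^{-1}C,\ h^{-1}C.
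\end{equation}

Let $U$ be either $V$ or $V_w$, so that roots orthogonal to $U$ are fixed by $w$. For a regular point $x$ of $U$, let $C_x$ be the chamber containing $x+\varepsilon c$ for small $\varepsilon>0$. On $C_x$, a root $\beta\not\perp U$ has the sign of $(\beta,x)$, and any other root has the same sign as on $C$. In particular $C_{w^{-1}x}=w^{-1}C_x$. Let $g_x\in\tilde W$ send $C_x$ to $C$, and put $w_x:=g_xwg_x^{-1}$. If $U=V_w$ then $w_x$ is dominant, because $g_xx\in\overline C$ is a regular point of $V_{w_x}$.

\begin{lem}\label{lem:step}
Let $x$ and $y=(2+w^{\pm1})x$ be regular points of $U$. Then $\ell(w_y)\leq\ell(w_x)$, and in case of equality $w_x$ and $w_y$ differ by a cyclic shift.
\end{lem}

\begin{proof}
Let $y=2x+w^{-1}x$. A root with the same sign on $C_x$ and $w^{-1}C_x$ also has that sign on $C_y$. So \eqref{eq:between} shows that
\[
w_x=(g_xwg_y^{-1})(g_yg_x^{-1})
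\]
is reduced, and interchanging its two factors gives $w_y$. For $y=2x+wx$, apply this to $w^{-1}$ and take inverses.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
Take $U=V$ for the first claim and $U=V_w$ for the second. Let $E_1,\dots,E_m$ be the nonzero eigenspaces inside $U$, in the prescribed order. The operator
\[
A:=(2+w^{-1})(2+w)=5+2(w+w^{-1})
\]
acts on $E_i$ by the scalar $a_i:=5+4\cos2\pi\theta_i$, which is positive and strictly decreasing as a function of $\theta_i$.

The regular points of $U$ in $\overline C$ form a nonempty open subset of $U$. By avoiding countably many hyperplanes, we can choose $x=x_1+\dots+x_m$ in it such that each $x_i$ is a regular point of $E_i$, and all terms of the doubly infinite sequence
\[
\dots,\quad A^{-1}x,\quad(2+w)A^{-1}x,\quad x,\quad(2+w)x,\quad Ax,\quad\dots
\]
are regular points of $U$. By Lemma \ref{lem:step}, $\ell(w_y)$ weakly decreases as $y$ runs through this sequence, and $w_x=w$. In the minimal case the length is therefore constant to the right of $x$, and in the maximal case to the left. So all steps in that half are cyclic shifts.

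Now let $k\to+\infty$ in the minimal case and $k\to-\infty$ in the maximal case, so that $a_{i+1}^k/a_i^k\to0$. Set $y_i:=\sum_{j\leq i}a_j^kx_j$ and $y:=y_m=A^kx$. For each root $\beta\not\perp F_i$, the numbers $(\beta,y_i)$ and $(\beta,y)$ eventually both have the sign of the first nonzero $(\beta,x_j)$. Thus $y_i$ is a regular point of $F_i$ lying in $\overline{C_y}$, and $g_yE_1,\dots,g_yE_m$ is a braiding sequence for $w_y$.
\end{proof}

\section{Stable roots}

In this section we determine the stable roots of dominant elements, and follow them through a cyclic shift. Lemmas \ref{lem:dominant} and \ref{lem:stable} are Malten's \cite[\S3.1, \S4.2]{Mal21a}; we include their proofs.

\begin{lem}\label{lem:dominant}
An element with an anisotropic braiding sequence is dominant, and a dominant element is firmly convex.
\end{lem}

\begin{proof}
A regular point of $F_m\subseteq V_w$ is orthogonal to fixed roots only, so it is a regular point of $V_w$. Now let $v\in\overline C$ be any regular point of $V_w$. Then $\R^w$ is the set of roots orthogonal to $v$, which is a standard parabolic subsystem. For any other root $\beta$ the terms of $\sum_{k=0}^{n-1}(w^k\beta,v)=0$ are nonzero, so $\beta$ is not stable.
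\end{proof}

\begin{lem}\label{lem:stable}
If $w=yx$ and $w'=xy$ are reduced, then $x$ maps $\R^w_\st\cap\R_+$ onto $\R^{w'}_\st\cap\R_+$.
\end{lem}

\begin{proof}
As $\R_x\subseteq\R_w$, the element $x$ sends a $w$-orbit of positive roots to a $w'$-orbit of positive roots. In the same way $y$ injects the second set into the first, so they have the same size.
\end{proof}

\begin{lem}\label{lem:span}
If $\tilde W$ is irreducible and $w$ fixes a nonzero point $v$ of $\overline C$, then $\R^w_\st$ spans $V$.
\end{lem}

\begin{proof}
The roots not orthogonal to $v$ are stable, since $(w^k\beta,v)=(\beta,v)$. The reflection in such a root preserves their span, and any other reflection fixes $v$ and so permutes them. Their span is thus a nonzero subrepresentation of $V$.
\end{proof}

\section{Braid powers}

In this section we prove Proposition \ref{prop:B} and then the Theorem.

\subsection{The first Deligne-Garside factor}

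Let $b\in\Br^+$ and let $x,u\in W$ satisfy $\R_x\subseteq\R_u$. Then $u=zx$ is reduced with $\R_z=x(\R_u\setminus\R_x)$, and cancelling $b_x$ shows that
\begin{equation}\label{eq:cancel}
b_u\text{ right-divides }bb_x\qquad\text{if and only if}\qquad x(\R_u\setminus\R_x)\subseteq\R_{\DG(b)}.
\end{equation}
This gives quick proofs of the two statements that we need from \cite[\S4.1--\S4.2]{Mal21a}.

\begin{lem}\label{lem:bound}
The sets $N_d:=\R_{\DG(b_w^d)}$ increase with $d$, contain no stable roots, and are constant for $d>|\R_+\setminus\R^w_\st|-\ell(w)$. In particular, a convex element $w$ satisfies \eqref{eq:star} whenever $b_{\pb(w)}$ right-divides $b_w^d$, and then satisfies it for all $d$ in that range.
\end{lem}

\begin{proof}
They increase because $b_w^d$ right-divides $b_w^{d+1}$. By \eqref{eq:cancel}, $N_{d+1}$ is the largest set of the form $\R_u$ with $\R_w\subseteq\R_u$ and $w(\R_u\setminus\R_w)\subseteq N_d$. So a stable root $\beta\in N_{d+1}$ would give a stable root $w\beta\in N_d$, whereas $N_0$ is empty. Moreover $N_{d+1}$ is determined by $N_d$, so the sets grow strictly until they become constant. Since $|N_1|=\ell(w)$, the bound follows.
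\end{proof}

\begin{lem}\label{lem:shift}
Let $w=yx$ and $w'=xy$ be reduced, and suppose that both are convex.
\begin{enumerate}[\normalfont(i)]
\item If $w'$ satisfies \eqref{eq:star} for $d$, then $w$ satisfies it for $d+1$.
\item If $w'$ satisfies \eqref{eq:twist}, then so does $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): We have $\R_x\subseteq\R_w\subseteq\R_{\pb(w)}$, and $x(\R_{\pb(w)}\setminus\R_x)\subseteq\R_{\pb(w')}$ by Lemma \ref{lem:stable}. By \eqref{eq:cancel}, $b_{\pb(w)}$ right-divides $b_{w'}^db_x$ and hence $b_yb_{w'}^db_x=b_w^{d+1}$. Now apply Lemma \ref{lem:bound}.

(ii): The reduced products $w_\circ=\pb(w)w_\st=w_\st\pb(w)^{-1}$ give $\pi_w=b_{w_\circ}^2b_{w_\st}^{-2}$, and likewise for $w'$. By Lemma \ref{lem:stable} we have $xw_\st=w'_\st x$, with both sides reduced. So conjugation by $b_x$ takes $\pi_w$ to $\pi_{w'}$, and it takes $b_w=b_yb_x$ to $b_{w'}$.
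\end{proof}

\subsection{From lattice paths to braid powers}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Firm convexity was shown in Lemma \ref{lem:dominant}. For each $i$, write a regular point of $F_i$ lying in $\overline C$ as the sum of a vector $v_i\in E_i$ and a vector in $F_{i-1}$. For a root $\beta\notin\R^w$, let $i(\beta)$ be the first index with $\beta\not\perp E_i$. This index is constant on $w$-orbits, and $(\beta,v_{i(\beta)})$ is nonzero and has the sign of $\beta$.

Since $w$ rotates $E_i$ through $2\pi\theta_i$, there is a curve $v_i(t)=\cos(2\pi t)v_i+\sin(2\pi t)v_i'$ in $E_i$ satisfying $v_i(t+\theta_i)=w^{-1}v_i(t)$; take $v_i'=0$ if $\theta_i=\frac12$. Consider the lattice
\[
T:=\prod_{i=1}^m\bigl(\theta_i\mathbb Z+\tfrac12\mathbb Z\bigr)\cong\mathbb Z^m,
\]
ordered coordinatewise, and its elements $\theta:=(\theta_1,\dots,\theta_m)$ and $\eta:=(\frac12,\dots,\frac12)$. For $t\in T$, each $v_i(t_i)$ has the form $\pm w^kv_i$, so $(\beta,v_i(t_i))\neq0$ when $i=i(\beta)$. Hence for small $\varepsilon>0$ the point
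\[
\varepsilon v_1(t_1)+\dots+\varepsilon^mv_m(t_m)+\varepsilon^{m+1}c
\]
lies in a chamber $C_t$ on which a non-fixed root $\beta$ has the sign of that number, whilst a fixed root has the same sign as on $C$. Let $g_t\in\tilde W$ send $C_t$ to $C$, and let $\delta$ be the twist with $w\in\delta\tilde W$. Reading off signs, we find $C_0=C$, $C_{t+\theta}=w^{-1}C_t$ and $C_{t+2\eta}=C_t$, and that exactly the non-fixed roots separate $C_\eta$ from $C$. Therefore
\begin{equation}\label{eq:values}
g_{k\theta}=\delta^{-k}w^k,\qquad g_{2k\eta}=1,\qquad g_{(2k+1)\eta}=\pb(w).
\end{equation}

Call a pair $r\leq t$ in $T$ a \emph{step} if $t-r\leq\eta$, and attach to it the braid $b(t,r):=b_{g_tg_r^{-1}}$. For $i=i(\beta)$ the zeros of the sinusoid $(\beta,v_i(\cdot))$ are $\frac12$ apart, so no root changes sign twice within a step. By \eqref{eq:between} this gives
\begin{equation}\label{eq:merge}
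b(t,r)=b(t,s)\,b(s,r)\qquad\text{whenever }r\leq s\leq t\leq r+\eta.
\end{equation}
Given $t\geq0$, choose a path of steps from $0$ to $t$ and let $B(t)$ be the product of their braids, from right to left. This does not depend on the path. Indeed, \eqref{eq:merge} allows us to subdivide into unit steps of $T\cong\mathbb Z^m$. Any two such paths are related by swaps of consecutive unit steps in different directions. Two such unit steps together form a single step, so by \eqref{eq:merge} the swap does not change the product.

Along the paths $0,\theta,2\theta,\dots$ and $0,\eta,2\eta,\dots$, formula \eqref{eq:values} yields
\[
B(d\theta)=\delta^{-d}b_w^d,\qquad B(\eta)=b_{\pb(w)},\qquad B(2p\eta)=\pi_w^p.
\]
If $d\theta\geq\eta$ then some path to $d\theta$ passes through $\eta$, which proves (i). If $m=1$ then $n\theta=2p\eta$ for the integer $p=n\theta_1$, and as $\delta^n=1$ this proves (ii).
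\end{proof}

It remains to assemble the pieces:

\begin{proof}[Proof of the Theorem]
All claims are immediate for $w=1$, so assume that $w\neq1$.

(i): Positive angles are at least $1/n$, so this follows from Proposition \ref{prop:B}(i) and Lemma \ref{lem:bound}.

(ii): The first claim follows from Lemmas \ref{lem:shift}(i) and \ref{lem:bound}. Proposition \ref{prop:A} joins a maximally or minimally dominant element to an element as in (i). It does so through dominant elements, which are convex by Lemma \ref{lem:dominant}.

(iii): Let $w$ be minimally dominant and quasiregular at $1/n$, and let $w'$ be the element provided by Proposition \ref{prop:A}. The space $V^{w'}_{1/n}$ is nonzero and has the smallest possible positive angle, so it comes first in the braiding sequence of $w'$. By quasiregularity it is a braiding sequence on its own. So $w'$ satisfies \eqref{eq:twist} by Proposition \ref{prop:B}(ii), and $w$ does by Lemma \ref{lem:shift}(ii). The claim about Weyl groups is Lemma \ref{lem:weyl}.

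For the converse, take a root $\beta$ and a positive braid $b_{x_k}\cdots b_{x_1}$, and count the sign changes in $\beta,x_1\beta,x_2x_1\beta,\dots,x_k\cdots x_1\beta$. A twist changes no sign, and a reduced word changes the sign of a root at most once. The count is therefore unaffected by splitting the factors into generators, moving twists or applying braid relations, so it depends only on $\beta$ and the braid. If $w$ is firmly convex and $\beta\notin\R^w$, the count for $\pi_w$ is $2$. Thus \eqref{eq:twist} implies the hypothesis of Proposition \ref{prop:C}, and $w$ is quasiregular at $1/n$. A minimally dominant $w'\in\mathcal O$ then also satisfies \eqref{eq:twist}, by the previous paragraph. Comparing lengths gives $n\ell(w)=|\R\setminus\R^w|=n\ell(w')$.

(iv): Here $w$ is not a twist, so $\R^w_\st\neq\R$. Hence $w$ cannot be convex if $\R^w_\st$ spans $V$. If $w$ lies in $\Omega'\ltimes\tilde W_J$ with $J$ proper, then it fixes the point of $\overline C$ pairing to $0$ with the simple roots of $J$ and to $1$ with the others. So the first claim follows from Lemma \ref{lem:span}.

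Now let $w$ have minimal length. If it is not elliptic, Proposition \ref{prop:A} shifts it to an element $w'$ whose braiding sequence starts with $V^{w'}_0\neq0$. The stable roots of $w'$ span $V$ by Lemma \ref{lem:span}, and so do those of $w$ by Lemma \ref{lem:stable}. This proves (b)$\Rightarrow$(a). If $w$ is elliptic then all of $\mathcal O$ is dominant and no root is fixed, so (a)$\Rightarrow$(c) follows from Lemma \ref{lem:dominant} and (ii). The implication (c)$\Rightarrow$(b) is trivial.

(v): Cyclic shifts conjugate $b_w$ in $\Br$, so by Proposition \ref{prop:A} we may assume that $\overline C$ contains a regular point $v$ of a nonzero eigenspace $V^w_\theta$. The roots orthogonal to $V^w_\theta$ then form the standard parabolic subsystem of a proper subset $J$ of the simple reflections, and $w$ permutes them.

Suppose that $J\neq\varnothing$. Write $w=xy$, with $y\in\tilde W_J$ and $x$ of minimal length in $w\tilde W_J$. Then $x$ permutes the positive roots of this subsystem, and hence its simple roots. For $s\in J$ we thus have $xs=s'x$ with $s'\in J$ and both sides reduced, so $b_xb_s=b_{s'}b_x$. It follows that $b_w=b_xb_y$ normalises the proper nontrivial subgroup $\Br_J$.

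Suppose that $J=\varnothing$. If $\theta=0$ then $w$ fixes $v\in C$, so it is a twist and $b_w^n=1$. Otherwise $V^w_\theta$ is an anisotropic braiding sequence and no root is fixed, so $b_w^n$ is a power of $b_{w_\circ}^2$ by Proposition \ref{prop:B}(ii). Either way $b_w^n$ is central. So $b_w$ has a finite orbit through $\Br_{\{s\}}$ for any simple reflection $s$, and this subgroup is proper as the rank is at least $2$.
\end{proof}

Outside of Weyl groups, quasiregularity alone does not suffice in (iii):

\begin{example}\label{ex:dihedral}
Consider $w=(s_1s_2)^2$ in type $\mathsf I_2(5)$. Its conjugacy class is $\{w,w^{-1}\}$ and $V=V^w_{2/5}$, so it is minimally dominant and quasiregular. But $b_w^5$ has length $20$, whilst $\pi_w=b_{w_\circ}^2$ has length $10$.
\end{example}

Nor does convexity alone suffice for the converse:

\begin{example}\label{ex:D4}
Consider $w=s_2s_4s_3s_2s_1$ in type $\mathsf D_4$, with simple roots $e_1-e_2$, $e_2-e_3$, $e_3-e_4$ and $e_3+e_4$. It sends $(e_1,e_2,e_3,e_4)$ to $(-e_2,e_1,e_3,-e_4)$, so it has order $4$ and fixes no root. Its stable roots are $\pm e_3\pm e_4$, so it is convex, and $\pb(w)=w^2$ is an involution of length $10$. Hence $b_w^2=b_{\pb(w)}$ and \eqref{eq:twist} holds. Each of the eigenspaces $\langle e_3\rangle$, $\langle e_1,e_2\rangle$ and $\langle e_4\rangle$ is orthogonal to some root, so $w$ is not quasiregular.
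\end{example}

The hypotheses in (iv) and (v) are needed too:

\begin{example}\label{ex:small}
The reflection $s_1s_2s_1$ in type $\mathsf A_2$ lies in a non-standard parabolic subgroup of rank $1$, but it has no stable roots and is therefore convex. A twist $\delta\neq1$ has minimal length and satisfies (b) but not (c). In rank $1$ there are no proper nontrivial parabolic subgroups, so every braid is vacuously pseudo-Anosov.
\end{example}

\begin{rem}\label{rem:sharp}
Both hypotheses added to (iii) are forced by its conclusions. A minimally dominant element satisfying \eqref{eq:twist} is quasiregular at $1/n$, by the converse. Next, let $w$ be convex, satisfy \eqref{eq:twist} and have the same length as a minimally dominant $w'\in\mathcal O$. By Lemma \ref{lem:dominant} every $w'$-orbit of non-fixed roots meets $\R_{w'}$, so
\[
|\R\setminus\R^w|\leq n\ell(w')=n\ell(w)=|\R\setminus\R^w_\st|,
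\]
and $w$ is firmly convex.
\end{rem}

\end{document}
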